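# Birkhoff–James orthogonality determines every C\*-algebra, but not the isomorphism class of a Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a bijection from a C\*-algebra onto a complex Banach space preserves Birkhoff–James orthogonality in both directions. We prove that the two spaces are linearly or conjugate-linearly isometric, and we describe all such bijections in dimension at least three. No continuity or additivity is assumed. In particular, the orthogonality relation classifies all C\*-algebras up to Jordan \*-isomorphism. In contrast, we show that the relation does not determine a separable Banach space even up to linear isomorphism.

## 1. Introduction

In a Banach space, write $x\perp y$ if $\|x+\lambda y\|\ge\|x\|$ for all scalars $\lambda$. A *BJ isomorphism* is a bijection $T$ between Banach spaces such that $x\perp y\iff Tx\perp Ty$. Every isomorphism of the projective orthogonality graphs of [1] lifts, line by line, to a BJ isomorphism. The basic question of [1] is what such a map preserves.

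**Known results.** BJ isomorphic *smooth* spaces of dimension at least three are linearly or conjugate-linearly isometric. This is due, in varying generality, to Blanco–Turnšek [4], Arambašić–Guterman–Kuzma–Rajić–Zhilina [1], Tanaka [17] and Ilišević–Turnšek [8].

C\*-algebras of dimension greater than one are never smooth, and for them the problem has been solved class by class.

- Tanaka classified the abelian C\*-algebras [18, 19].
- Kuzma and Singla classified the finite-dimensional ones [12]. Kuzma and Stefanović described the BJ isomorphisms between those with no abelian summand [13].
- Tanaka recovered the spectrum of a C\*-algebra, and treated algebras of compact operators and $B(H)$ [20].

These classifications compare a C\*-algebra with another C\*-algebra. Among all finite-dimensional normed spaces, the projective graph is known to recognize $\ell_\infty^n$ [7].

In the negative direction, Tanaka [17] found non-isometric BJ isomorphic real spaces in every dimension at least two. Those pairs are linearly isomorphic.

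**New results.** Let $\hat A$ contain one irreducible representation of the C\*-algebra $A$ from each equivalence class. The *pure functionals* of $\pi\in\hat A$ are the elements of
$$P_\pi=\{a\mapsto\langle\pi(a)\xi,\eta\rangle:\ \|\xi\|=\|\eta\|=1\}.$$
Their union $P$ is the set of extreme points of the unit ball of $A^*$. A unit functional $f$ *norms* $x$ if $|f(x)|=\|x\|$. We write $\mathbb T$ for the unit circle.

Call a bijection $S:A\to A$ a *central rescaling* if for every $a\in A$:

- there are $c\in\mathbb T$ and numbers $r_\pi>0$ with $\pi(Sa)=c\,r_\pi\,\pi(a)$ for all $\pi\in\hat A$;
- $a$ and $Sa$ are normed by the same pure functionals.

**Theorem A.** *Let $A$ be any C\*-algebra, $Y$ any complex Banach space, and $T:A\to Y$ a BJ isomorphism. Then there is a surjective linear or conjugate-linear isometry $U:A\to Y$. If $\dim A\ge3$, it can be chosen so that $U^{-1}T$ is a central rescaling. Conversely, every central rescaling is a BJ isomorphism.*

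**Corollary.**

1. *Two C\*-algebras are BJ isomorphic if and only if they are Jordan \*-isomorphic.*
2. *If $A$ is prime (for example simple, or a von Neumann factor), every BJ isomorphism $T:A\to Y$ has the form $Ta=\lambda(a)Ua$, with $U$ as above and $\lambda$ a nonvanishing scalar function.*

Complex scalars are needed here: the examples of [17] include the real C\*-algebra $\mathbb C\oplus\mathbb R$.

**Theorem B.** *Over either $\mathbb R$ or $\mathbb C$, BJ isomorphic separable Banach spaces need not be linearly isomorphic. More precisely:*

1. *There is a space isomorphic to $c_0$ which, for each $\varepsilon>0$, is BJ isomorphic to a $(1+\varepsilon)$-equivalent renorming of $C_0([1,\omega^\omega))$.*
2. *There are BJ isomorphic separable spaces of which exactly one has the bounded approximation property.*

*In both cases the BJ isomorphism is a homogeneous, norm-preserving homeomorphism.*

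Part 1 shows that an arbitrarily small renorming of a C\*-algebra can destroy even the isomorphic version of Theorem A. To our knowledge both theorems are new.

Sections 2–6 prove Theorem A and the Corollary. Section 7 is independent of them and proves Theorem B.

## 2. Cells

For $x\ne0$ in a complex Banach space $X$, put
$$J(x)=\{f\in X^*:\|f\|=1,\ f(x)=\|x\|\},\qquad x^\perp=\{y:x\perp y\}.$$
For $K\subset X^*$ put $Z(K)=\bigcup_{f\in K}\ker f$. James's criterion [9] says that $x^\perp=Z(J(x))$. Since $\operatorname{dist}(x,\ker f)=|f(x)|$ for a unit functional $f$,
$$f\text{ norms }x\iff\ker f\subset x^\perp.\tag{1}$$
A BJ isomorphism maps $0$ to $0$, because $0$ is the only self-orthogonal vector.

A *cell* is a nonempty intersection of a nonempty family of sets $J(x)$. Cells are convex and weak\* compact, and unimodular multiples of cells are cells. Distinct points of a cell are linearly independent, because they take the value $1$ at a common vector.

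**Lemma 1.** (a) *If $K$ is weak\* compact and convex and a linear subspace $M$ lies in $Z(K)$, then some $k\in K$ vanishes on $M$.*

(b) *If $C,D$ are cells and $Z(C)\subset Z(D)$, then $\alpha C\subset D$ for a unique $\alpha\in\mathbb T$.*

*Proof.* (a) Otherwise we can separate $0$ from $K|_M$, obtaining $m\in M$ with $\operatorname{Re}k(m)>0$ for all $k\in K$.

(b) By (a), each $f\in C$ has a unimodular multiple $\alpha_ff\in D$. Take a unit vector $y$ with $D\subset J(y)$. Then $f(y)=\bar\alpha_f$. The set $\{f(y):f\in C\}$ is a convex subset of $\mathbb T$, hence a point. ∎

The next lemma adapts the idea behind Tanaka's geometric structure space [18].

**Lemma 2.** *If $T:X\to Y$ is a BJ isomorphism and $C\subset X^*$ is a cell, there is a cell $C'\subset Y^*$ with $T(Z(C))=Z(C')$.*

*Proof.* Fix $x_0$ with $C\subset J(x_0)$, and consider all $x$ with $C\subset J(x)\subset J(x_0)$. We have $J(x+x')=J(x)\cap J(x')$ whenever the right side is nonempty. So these sets $J(x)$ are directed downward, with intersection $C$.

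By Lemma 1(b), a unique rotation $D_x$ of $J(Tx)$ lies in $J(Tx_0)$. If $J(x)\subset J(x')$, then a rotation of $D_x$ lies in $D_{x'}$, and uniqueness gives $D_x\subset D_{x'}$. Thus the $D_x$ are directed downward, and $C'=\bigcap D_x$ is a cell. By compactness, $Z$ commutes with both directed intersections. Hence
$$T(Z(C))=\bigcap T(x^\perp)=\bigcap(Tx)^\perp=Z(C').\qquad∎$$

A *plane* means a two-dimensional complex linear subspace.

**Lemma 3.** *Let $(K_t)$ be an uncountable family of cells. Suppose that points of different members are never proportional, and that every plane meeting two members meets all members. Then all $K_t$ lie in one plane.*

*Proof.* Call a plane that meets every $K_t$ a *transversal*. If the conclusion fails, a transversal and a point of $\Sigma=\bigcup K_t$ outside it span a three-dimensional space $\Pi$. Replace each $K_t$ by the nonempty compact convex set $K_t\cap\Pi$, and consider only planes in $\Pi$. Now $\Sigma$ spans $\Pi$.

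*Step 1: any two distinct points $g,g'\in\Sigma$ span a transversal.* We may assume that both lie in one member $K_1$. Take two other members $K_2,K_3$, and define on $K_2\times K_3$
$$\Phi(h,k)=\big(K_2\cap\operatorname{span}(g',k)\big)\times\big(K_3\cap\operatorname{span}(g,h)\big).$$
The values are nonempty, compact and convex. The graph is closed, being defined by the vanishing of two determinants. Kakutani's fixed point theorem gives $(h,k)\in\Phi(h,k)$. The transversal $\operatorname{span}(h,k)$ then contains both $g$ and $g'$.

*Step 2: each $K_t$ spans $\Pi$.* Suppose first that $K_t=\{g\}$. By Step 1, every plane spanned by two points of $\Sigma$ contains $g$. This forces $\Sigma\subset\operatorname{span}(g,q)$ for any $q\in\Sigma\setminus\{g\}$, a contradiction.

Suppose next that $K_t$ spans a plane $m$. By Step 1, $m$ is a transversal. Choose $s\neq t$ with a point $p\in K_s\setminus m$, and choose $q\in K_s\cap m$. The transversal $\operatorname{span}(p,q)$ meets $K_t\subset m$, necessarily in a multiple of $q$. This is again a contradiction.

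*Step 3.* Let $O_t$ be the set of $\ell\in\Pi^*$ that have a zero on $K_t$ and on no other member. Fix $s\ne t$. By hypothesis, $\ell\in O_t$ as soon as $\ell$ has a zero on $K_t$ and none on $K_s$.

Take a basis $k_0,k_1,k_2\in K_t$ of $\Pi$. As $\mathbb Ck_0$ misses $K_s$, separation gives $\ell$ with $\ell(k_0)=0$ and with no zero on $K_s$. The latter condition is open. Perturb $\ell(k_1),\ell(k_2)$ so that they are $\mathbb R$-linearly independent. Then change $\ell(k_0)$ to $-\varepsilon(\ell(k_1)+\ell(k_2))$ with $\varepsilon>0$ small. Now $0$ is interior to the triangle with vertices $\ell(k_i)$, so $\ell$ is interior to $O_t$.

Thus the $O_t$ are uncountably many disjoint subsets of $\mathbb C^3$ with nonempty interior, which is impossible. ∎

## 3. Cells in a C\*-algebra

We use Kadison's transitivity theorem [15, §2.7] in the following form.

> Given distinct $\pi_1,\dots,\pi_n\in\hat A$, finite-dimensional subspaces $E_i\subset H_{\pi_i}$ and contractions $t_i\in B(H_{\pi_i})$, there is a contraction $a\in A$ such that $\pi_i(a)=t_i$ and $\pi_i(a)^*=t_i^*$ on $E_i$.

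This follows from the usual self-adjoint version. Compress $t_i$ to $E_i+t_iE_i+t_i^*E_i$, and interpolate its real and imaginary parts on that space to obtain $b\in A$. Then take $a=b\max(1,|b|)^{-1}$. Here and below, $1$ belongs to the unitization if necessary.

**Lemma 4.** *If $\varphi_i\in P_{\pi_i}$ with $\pi_1,\dots,\pi_n$ distinct, then $\operatorname{conv}\{\varphi_1,\dots,\varphi_n\}$ is a cell.*

*Proof.* Write $\varphi_i=\langle\pi_i(\cdot)\xi_i,\eta_i\rangle$, and take a contraction $v$ with $\pi_i(v)\xi_i=\eta_i$ for all $i$. Then $J(v)$ contains all $\varphi_i$. Let $f$ belong to every $J(a)$ that contains all $\varphi_i$. We must show that $f\in\operatorname{conv}\{\varphi_i\}$.

Write $f=\langle\rho(\cdot)\zeta,\zeta'\rangle$ for some representation $\rho$ and unit vectors $\zeta,\zeta'$. From $f(v)=1$ we get $\rho(v)\zeta=\zeta'$ and $\rho(v)^*\zeta'=\zeta$. Put
$$L=\{c:\pi_i(c)\xi_i=0\ \forall i\},\qquad R=\{c:\pi_i(c)^*\eta_i=0\ \forall i\}.$$
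If $c\in L$ is a contraction, all $\varphi_i$ take the value $1$ at the contraction $v(1-c^*c)$. Hence $0=f(vc^*c)=\|\rho(c)\zeta\|^2$, and $f$ vanishes on $L$. Using $(1-cc^*)v$, we see likewise that $f$ vanishes on $R$.

Suppose $\varphi_i(b)=0$ for all $i$. Transitivity, applied to the operators $\langle\cdot,\xi_i\rangle\pi_i(b)\xi_i$, gives $c\in R$ with $b-c\in L$. So $f(b)=0$, and therefore $f=\sum\lambda_i\varphi_i$. Transitivity also gives $\sum|\lambda_i|=\|f\|=1$, while $\sum\lambda_i=f(v)=1$. Hence all $\lambda_i\ge0$. ∎

## 4. Pure hyperplanes are mapped to hyperplanes

Fix a BJ isomorphism $T:A\to Y$. If $\dim A\le1$, then $Y$ has no pair of nonzero orthogonal vectors, and Theorem A is trivial. So assume $\dim A\ge2$.

Let $\Gamma\subset P$ contain one point from each $\mathbb T$-orbit, and write $\operatorname{ph}z=z/|z|$. By Lemmas 2 and 4, each $\varphi\in\Gamma$ has a cell $K_\varphi\subset Y^*$ with $T(\ker\varphi)=Z(K_\varphi)$.

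For $\varphi\ne\psi$, no point of $K_\varphi$ is proportional to a point of $K_\psi$. Otherwise some $K_\varphi\cap\alpha K_\psi$ would be a cell, and Lemma 2 for $T^{-1}$ would put a hyperplane inside $\ker\varphi\cap\ker\psi$.

**Lemma 5.** *If $\varphi\in\Gamma\cap P_\pi$ and $\dim H_\pi\ge2$, then $K_\varphi$ is a point.*

*Proof.* Write $\varphi=\langle\pi(\cdot)\xi,\eta\rangle$. Letting either $\xi$ or $\eta$ vary in a two-dimensional subspace gives two distinct planes through $\varphi$, all of whose unit vectors are pure. Let $\Lambda$ be one of them.

For distinct $\psi_1,\psi_2,\psi_3\in\Gamma\cap\Lambda$ we have $\ker\psi_1\cap\ker\psi_2\subset\ker\psi_3$. So if $g\in K_{\psi_1}$ and $h\in K_{\psi_2}$, then $\ker g\cap\ker h\subset Z(K_{\psi_3})$. By Lemma 1(a), $\operatorname{span}(g,h)$ meets $K_{\psi_3}$. By Lemma 3, all $K_\psi$ with $\psi\in\Gamma\cap\Lambda$ lie in one plane $\Lambda'$.

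The common kernel of $\Lambda'$ is $Z(K_{\psi_1})\cap Z(K_{\psi_2})$, which is the image under $T$ of the common kernel of $\Lambda$. Hence the two choices of $\Lambda$ give distinct planes $\Lambda'$. The cell $K_\varphi$ lies in their one-dimensional intersection, so it is a point. ∎

**Lemma 6.** *Let $\varphi,\psi\in\Gamma$ belong to different representations. Then $K_\varphi=\{g\}$ and $K_\psi=\{h\}$ are points, and there is a bijection $\beta:\mathbb T\to\mathbb T$ such that*
$$\operatorname{ph}\frac{g(Ta)}{h(Ta)}=\beta\Big(\operatorname{ph}\frac{\varphi(a)}{\psi(a)}\Big)\qquad\text{whenever }\varphi(a)\psi(a)\ne0.$$

*Proof.* For $u\in\mathbb T$, the segment $C_u=[\varphi,u\psi]$ is a cell. Every $Z(C_u)$ contains $\ker\varphi\cup\ker\psi$. An element $a$ outside this union lies in $Z(C_u)$ exactly when $\operatorname{ph}(\varphi(a)/\psi(a))=-u$.

Take cells $D_u$ with $Z(D_u)=T(Z(C_u))$. Then
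$$\text{each }y\notin Z(K_\varphi)\cup Z(K_\psi)\text{ lies in exactly one }Z(D_u).\tag{2}$$
By Lemma 1(b), we may rotate $D_u$ so that $K_\varphi\subset D_u$. Then also $\theta(u)K_\psi\subset D_u$ for some $\theta(u)\in\mathbb T$. Consequently,
$$\text{if }\|y\|=1\text{ and }D_u\subset J(y),\text{ then }y=1\text{ on }K_\varphi\text{ and }y=\overline{\theta(u)}\text{ on }K_\psi.\tag{3}$$

*The map $\theta$ is injective.* Suppose $\theta(u)=\theta(v)$ with $u\neq v$. Then $D_u\cap D_v$ is a cell, and $Z(D_u\cap D_v)=Z(K_\varphi)\cup Z(K_\psi)$ by (2). Lemma 2 gives a cell $C$ with $Z(C)=\ker\varphi\cup\ker\psi$. This cell contains multiples of $\varphi$ and $\psi$, and hence their midpoint. The kernel of the midpoint is not contained in $\ker\varphi\cup\ker\psi$, a contradiction.

*The two cells are points.* By (3) and injectivity, for any two scalars some vector of $Y$ is constant on $K_\varphi$ and on $K_\psi$ with those two values. Since $\theta(\mathbb T)$ is uncountable, we can choose $u$ so that $\theta(u)$ is not isolated in it. Take $y$ equal to $1$ on $K_\varphi$ and to $-\overline{\theta(u)}$ on $K_\psi$.

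Suppose $g\ne g'$ lie in $K_\varphi$, and let $h\in K_\psi$. The functionals $g,g',h$ are linearly independent, because some vector is $0$ on $K_\varphi$ and $1$ on $K_\psi$. Choose $z$ with $g(z)=i$, $g'(z)=-i$ and $h(z)=0$.

For small $\varepsilon>0$, the vector $y+\varepsilon z$ has no zero on $K_\varphi\cup K_\psi$. On $D_v$ it takes the values $1\pm i\varepsilon$ and $-\theta(v)/\theta(u)$. So it has a zero on $D_v$ whenever $\theta(v)$ is close enough to $\theta(u)$. This contradicts (2). Thus $K_\varphi=\{g\}$, and by symmetry $K_\psi=\{h\}$.

*The map $\theta$ is surjective.* We first show $D_u\subset\operatorname{span}(g,h)$. Let $k\in D_u$, and put $k'=g+\theta(v)h$ for some $v\ne u$. By (2), $\ker k\cap\ker k'\subset\ker g\cup\ker h$. So $g$ or $h$ lies in $\operatorname{span}(k,k')$, which gives $k\in\operatorname{span}(g,h)$.

Now fix $w\in\mathbb T$. By (3),
$$|1+w\overline{\theta(u)}|\le\|g+wh\|\qquad(u\in\mathbb T).$$
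Since $D_u$ is the intersection of the sets $J(y)$ in (3), equality holds if and only if $D_u$ contains a multiple of $g+wh$. Apply (2) to a vector $y$ with $g(y)=-w$ and $h(y)=1$. It shows that equality holds for exactly one $u$.

So every $w\in\mathbb T$ has a unique nearest point in $\theta(\mathbb T)$. Existence of nearest points makes $\theta(\mathbb T)$ closed. Uniqueness would fail at the midpoint of any complementary arc. Hence $\theta(\mathbb T)=\mathbb T$.

Finally, let $\varphi(a)\psi(a)\neq0$, and write $\operatorname{ph}(g(Ta)/h(Ta))=-\theta(u)$. Then $Ta\in Z(D_u)$, so $\operatorname{ph}(\varphi(a)/\psi(a))=-u$. Thus $\beta(u)=-\theta(-u)$ works. ∎

Since $\dim A\ge2$, Lemmas 5 and 6 cover every $\varphi\in\Gamma$. Write $K_\varphi=\{g_\varphi\}$. Using (1), we obtain
$$\varphi(a)=0\iff g_\varphi(Ta)=0,\qquad\varphi\text{ norms }a\iff g_\varphi\text{ norms }Ta.\tag{4}$$
Linear dependence of functionals is expressed by inclusions of kernels. So $\varphi\mapsto g_\varphi$ preserves linear dependence and independence. Every element of $A$ is normed by a pure functional, so
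$$\|y\|=\max_{\varphi\in\Gamma}|g_\varphi(y)|\qquad(y\in Y).\tag{5}$$
If $A=\mathbb C^2$, this already identifies $Y$ with $\ell_\infty^2$. From now on $\dim A\ge3$.

## 5. Moduli and phases

**Lemma 7.** *Let $\varphi\ne\psi$ lie in $\Gamma\cap P_\pi$. There are $d\in\mathbb T$ and a map $\sigma$, either the identity or complex conjugation, such that*
$$\frac{g_\varphi(Ta)}{g_\psi(Ta)}=d\,\sigma\Big(\frac{\varphi(a)}{\psi(a)}\Big)\qquad\text{whenever }\varphi(a)\psi(a)\ne0.$$

*Proof.* Choose orthonormal pairs $(e_j)$ and $(f_i)$ in $H_\pi$ so that $\varphi$ and $\psi$ factor through
$$q:A\to M_2,\qquad q(a)_{ij}=\langle\pi(a)e_j,f_i\rangle.$$
By transitivity, $q$ maps the closed unit ball onto the closed unit ball. Put $m\cdot x=\sum m_{ij}x_{ij}$. For $m$ of rank one, $a\mapsto m\cdot q(a)$ is a nonzero multiple of some $\tau\in\Gamma$. Let $G(m)$ be the projective point $[g_\tau]$. The map $G$ preserves dependence and independence, so its values span a four-dimensional subspace $V\subset Y^*$.

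*Step 1: $G$ is induced by a field homomorphism.* Up to scalars, the rank-one matrices are
$$m(s,t)=(1,s,t,st),\quad m(\infty,t)=(0,1,0,t),\quad m(s,\infty)=(0,0,1,s),\quad m(\infty,\infty)=(0,0,0,1),$$
with $s,t\in\mathbb C$. Write $G(s,t)=G(m(s,t))$. Choose coordinates in $V$ so that $G(0,0),G(\infty,0),G(0,\infty),G(\infty,\infty)$ are the coordinate points and $G(1,1)=[1:1:1:1]$. Collinearity gives functions $u,u',v,v'$ with
$$G(s,0)=[1:u(s):0:0],\qquad G(s,\infty)=[0:0:1:u'(s)],$$
$$G(0,t)=[1:0:v(t):0],\qquad G(\infty,t)=[0:1:0:v'(t)].$$
The point $G(s,t)$ lies on the line through the first two of these points and on the line through the last two. Hence
$$G(s,t)=[1:u(s):v(t):u'(s)v(t)],\qquad u'(s)v(t)=u(s)v'(t).$$
All four functions equal $1$ at $1$, so $u'=u$ and $v'=v$. Also $u,v$ are injective and vanish at $0$.

Three points $(s_i,t_i)\in\mathbb C^2$ are collinear if and only if the three matrices $m(s_i,t_i)$ together with $m(\infty,\infty)$ are dependent. Therefore $(s,t)\mapsto(u(s),v(t))$ preserves collinearity. We apply this to three triples.

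- The triple $(0,0),(1,1),(s,s)$ gives $u=v=:\sigma$.
- The triple $(0,0),(1,t),(s,st)$ gives $\sigma(st)=\sigma(s)\sigma(t)$. In particular $\sigma(-1)=-1$.
- The triple $(-1,0),(0,1),(s,1+s)$ gives $\sigma(1+s)=1+\sigma(s)$.

So $\sigma$ is a field homomorphism and $G(m)=[\sigma m]$, where $\sigma$ acts entrywise.

Give $V^*$ the dual coordinates and the dual norm. We claim that
$$(Ta)|_V=\gamma(a)\,\sigma(q(a))\quad\text{for some }\gamma(a)\ne0.\tag{6}$$
By (4), $(Ta)|_V$ and $\sigma(q(a))$ vanish at the same points $G(m)$. If $q(a)=0$, both are zero. Otherwise both are nonzero. In that case $q(a)$ is annihilated by three independent rank-one matrices, as one checks on the normal forms $E_{11}$ and $I$. The two functionals then have the same kernel in $V$, which proves (6).

*Step 2: the norm.* Put $n(x)=\|\sigma x\|_{V^*}$ for $x\in M_2$. Let $\tau\in\Gamma$ have the form $\tau(a)=m\cdot q(a)$, with $m$ of rank one and norm one. Write $g_\tau=d_\tau\,\sigma m$. Then
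$$n(x)\ge|d_\tau\,\sigma(m\cdot x)|,\quad\text{with equality if }|m\cdot x|=\|x\|.\tag{7}$$
The inequality holds because $\|g_\tau\|=1$. For the equality, lift $x$ to $a\in A$ of the same norm. Then $\tau$ norms $a$, so $g_\tau$ norms $Ta$ and hence also $(Ta)|_V$. Now use (6).

Let $W\subset M_2$ be a plane consisting of matrices of rank at most one. On $W$ the operator norm is the Hilbert–Schmidt norm. Let $x,x'\in W$ be orthogonal with $x\neq0$. Applying (7) with $m$ a unimodular multiple of $\bar x/\|x\|$ gives
$$n(x)\le n(x+x').\tag{8}$$
For orthonormal $x,x'$ and $t>0$, two applications of (8) yield
$$n(x)\le n(x+tx')\le n\big((1+t^2)x\big)=|\sigma(1+t^2)|\,n(x).$$
This device is taken from [1], where it is credited to Wójcik. It follows that $|\sigma|\le1$ on $[0,1]$, so $\sigma$ is bounded on the unit square. Hence $\sigma$ is continuous, and is the identity or conjugation. In particular $n$ is a norm.

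Let $x,z\in W$ be unit vectors. After multiplying $z$ by a unimodular scalar, write $z=x\cos\vartheta+x'\sin\vartheta$ with $x,x'$ orthonormal. Divide this rotation into $k$ equal small steps and apply (8) to each. We obtain $n(x)\le\cos(\vartheta/k)^{-k}n(z)$. Letting $k\to\infty$ and using symmetry gives $n(x)=n(z)$.

Any two rank-one matrices are linked by two such planes $W$. So $n$ is constant on the rank-one matrices of norm one. By (7), $|d_\tau|=n(\bar m)$ does not depend on $\tau$. Finally, (6) gives $g_\tau(Ta)=\gamma(a)\,d_\tau\,\sigma(\tau(a))$, and the lemma follows. ∎

**Proposition 8.** *After rotating the $g_\varphi$, and replacing $Y$ by its complex conjugate space if necessary, there are $c(a)\in\mathbb T$ and $r_\pi(a)>0$ such that*
$$g_\varphi(Ta)=c(a)\,r_\pi(a)\,\varphi(a)\qquad(a\in A,\ \pi\in\hat A,\ \varphi\in\Gamma\cap P_\pi).\tag{9}$$

*Proof.* By Lemmas 6 and 7, any distinct $\varphi,\psi\in\Gamma$ have a bijection $\beta_{\varphi\psi}$ of $\mathbb T$ that sends $\operatorname{ph}(\varphi(a)/\psi(a))$ to $\operatorname{ph}(g_\varphi(Ta)/g_\psi(Ta))$. Put $\chi_{\varphi\psi}=\beta_{\varphi\psi}/\beta_{\varphi\psi}(1)$.

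If $\varphi,\psi,\tau$ are linearly independent, their values can be prescribed freely. Hence
$$\chi_{\varphi\psi}(u)\,\chi_{\psi\tau}(v)=\chi_{\varphi\tau}(uv)\qquad(u,v\in\mathbb T).$$
Thus all ordered pairs in an independent triple have the same $\chi$, and it is a group automorphism.

If distinct $\varphi,\psi,\tau$ are dependent, choose $\rho\in\Gamma$ outside their span, which is possible since $\dim A\ge3$. Then $\chi_{\varphi\psi}=\chi_{\varphi\rho}=\chi_{\varphi\tau}$. Consequently a single automorphism $\chi$ serves for all pairs.

Evaluating at an element outside the relevant kernels shows that $\beta_{\varphi\psi}(1)\beta_{\psi\varphi}(1)=1$ and $\beta_{\varphi\psi}(1)\beta_{\psi\tau}(1)=\beta_{\varphi\tau}(1)$. We may therefore rotate the $g_\varphi$ so that all these constants equal $1$. Then there are $c(a)\in\mathbb T$ with
$$\operatorname{ph}g_\varphi(Ta)=c(a)\,\chi(\operatorname{ph}\varphi(a))\qquad\text{whenever }\varphi(a)\ne0.\tag{10}$$

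We claim that $\chi$ is the identity or conjugation. If $A$ is noncommutative, this follows from Lemma 7.

If $A$ is commutative, take distinct $\varphi,\psi,\tau\in\Gamma$. Their convex hull $C$ is a cell by Lemma 4. The cell $C'$ of Lemma 2 contains unimodular multiples of $g_\varphi,g_\psi,g_\tau$. Take $a_0$ with $C\subset J(a_0)$. By Lemma 1(b), $Ta_0$ is a nonzero constant on $C'$, so by (10) the three multipliers coincide.

Given $u\in\mathbb T$ with $\operatorname{Re}u>0$, choose $a$ at which $\varphi,\psi,\tau$ take the values $1,u,\bar u$. Then $a\notin Z(C)$, so $Ta\notin Z(C')$. By (10), $0\notin\operatorname{conv}\{1,\chi(u),\overline{\chi(u)}\}$, that is, $\operatorname{Re}\chi(u)>0$. Applying this to $u,u^2,\dots,u^k$ shows that $|\arg u|<\pi/(2k)$ implies $|\arg\chi(u)|<\pi/(2k)$. So $\chi$ is a continuous automorphism, and the claim follows.

Passing to the conjugate space, if necessary, leaves $\perp$ unchanged and makes $\chi$ the identity. By Lemma 7, $|g_\varphi(Ta)|/|\varphi(a)|$ is the same for all $\varphi\in\Gamma\cap P_\pi$ with $\varphi(a)\ne0$. Call this number $r_\pi(a)$, and put $r_\pi(a)=1$ if $\pi(a)=0$. Together with (4) and (10), this gives (9). ∎

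## 6. Construction of the isometry

Extend $g$ to $P$ by $g_{\alpha\varphi}=\alpha g_\varphi$ for $\alpha\in\mathbb T$. Put $\hat a(\varphi)=\varphi(a)$ and $\hat y(\varphi)=g_\varphi(y)$. By (5), these formulas embed $A$ and $Y$ linearly and isometrically in $\ell_\infty(P)$. We show that the two images coincide.

We have no continuity information on the factors $r_\pi(a)$. What we do know, by (4) and (9), is that
$$r_\pi(a)=\|Ta\|/\|a\|\quad\text{if }a\neq0\text{ and some }\varphi\in P_\pi\text{ norms }a.\tag{11}$$

**The image of $A$ lies in the image of $Y$.** Let $\|a\|=1$ and $n\ge1$. For $0\le k<n$ put
$$h_k(t)=\min\big(1,\max(0,nt-k)\big),\qquad f_k(t)=h_k(t)/t,\qquad a_k=af_k(|a|),$$
where $f_k$ is extended continuously to $0$. Then
$$a=\frac1n\sum_k a_k,\qquad\|a_k\|=1,\qquad|a_k|=h_k(|a|).$$
Set $y_k=\overline{c(a_k)}\,Ta_k/\|Ta_k\|$, and fix $\pi\in\hat A$.

- If $\|\pi(a)\|\le k/n$, then $\pi(a_k)=0$, so $\hat y_k=\hat a_k=0$ on $P_\pi$.
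- If $\|\pi(a)\|>(k+1)/n$, take a unit vector $\xi$ in the spectral subspace of $|\pi(a)|$ for $((k+1)/n,1]$. Then $\|\pi(a_k)\xi\|=1$, so a functional in $P_\pi$ norms $a_k$. By (9) and (11), $\hat y_k=\hat a_k$ on $P_\pi$.

For each $\pi$, at most one index $k$ falls under neither case. Hence
$$\Big\|\hat a-\frac1n\sum_k\hat y_k\Big\|_\infty\le\frac2n.$$
Since $Y$ is complete, there is a linear isometry $U:A\to Y$ with $\widehat{Ua}=\hat a$ for all $a$.

**The isometry is onto.** We use Simons' inequality [16].

> Let $(z_n)$ be a uniformly bounded sequence of real functions on a set $P$. If every infinite convex combination $\sum\lambda_nz_n$ attains its supremum, then
> $$\inf_{z\in\operatorname{conv}(z_n)}\ \sup_Pz\ \le\ \sup_P\ \limsup_nz_n.$$

Let $y\in Y$ be a unit vector. By (9) and the surjectivity of $T$, there are $a\in A$ and $r_\pi>0$ with $\hat y=r_\pi\hat a$ on each $P_\pi$. In particular $r_\pi\|\pi(a)\|\le1$. Put $b_n=a\max(1/n,|a|)^{-1}$, a contraction in $A$.

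If $n\ge r_\pi$ and $0\le t\le\|\pi(a)\|$, then $0\le r_\pi t\le\min(nt,1)$. So for $n\ge r_\pi$,
$$\sup_{P_\pi}\big|\hat y-\tfrac12\hat b_n\big|=\big\|r_\pi\pi(a)-\tfrac12\pi(b_n)\big\|\le\sup_{0\le t\le\|\pi(a)\|}\big|r_\pi t-\tfrac12\min(nt,1)\big|\le\tfrac12.$$
Apply Simons' inequality to $z_n=\operatorname{Re}(\hat y-\frac12\hat b_n)$. Its hypothesis holds by (5) and the completeness of $Y$. It gives $\operatorname{dist}(y,UA)\le\frac12$. This holds for every unit vector $y$, so $UA=Y$ by Riesz's lemma.

By (4) and (9), $U^{-1}T$ is a central rescaling. If we passed to the conjugate space, then $U$ is conjugate-linear for the original structure of $Y$.

**The converse.** Let $a\ne0$. By James's criterion and separation in $\mathbb C$, we have $a\not\perp b$ if and only if some $\alpha\in\mathbb T$ satisfies $\operatorname{Re}\alpha f(b)>0$ for all $f\in J(a)$. The minimum over the compact face $J(a)$ is attained at an extreme point, so it suffices to test $f\in P\cap J(a)$.

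A central rescaling changes $P\cap J(a)$ by a single rotation. It changes the numbers $f(b)$, $f\in P$, by a single rotation and by positive factors. It therefore preserves the condition in both directions. This completes the proof of Theorem A. ∎

**Proof of the Corollary.** (1) Composing $U$ with the involution if necessary, we see that BJ isomorphic C\*-algebras are linearly isometric. Linearly isometric C\*-algebras are Jordan \*-isomorphic, by Kadison [11] and Paterson–Sinclair [14]. Conversely, Jordan \*-isomorphisms are linear isometries.

(2) The algebra $\mathbb C^2$ is not prime and the case $\dim A\le1$ is trivial, so let $\dim A\ge3$. Fix $a$ and put $b=U^{-1}Ta$, so that $\pi(b)=cr_\pi\pi(a)$ for all $\pi$.

Suppose $r_\pi<t<r_\rho$, where $\pi(a)$ and $\rho(a)$ are nonzero. Then $h=b^*b-t^2a^*a$ has nonzero positive and negative parts, and every irreducible representation kills one of them. So $h_+Ah_-=0$, contradicting primeness. Hence $r_\pi$ is constant on $\{\pi:\pi(a)\ne0\}$, and $b$ is a nonzero scalar multiple of $a$. ∎

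## 7. Proof of Theorem B

Scalars are now real or complex. The construction applies Mazur-type power maps to weighted supremum norms, of the kind used by Benyamini [2].

Let $E$ be a Banach space. For $p>0$ put $M_pe=\|e\|^{p-1}e$ and $M_p0=0$. This map is uniformly continuous on bounded sets, and its inverse is $M_{1/p}$. For each $k\ge1$, suppose we are given:

- a compact space $K_k$;
- an upper semicontinuous weight $w_k:K_k\to(0,1]$ with finitely many values;
- a closed subspace $V_k\subset C(K_k,E)$, invariant under $f\mapsto M_p\circ f$ for all $p>0$.

Put $\|f\|_{(p)}=\max_sw_k(s)^p\|f(s)\|$ for $f\in V_k$. For a sequence $\mathbf p=(p_k)$ of positive numbers, let $X_{\mathbf p}$ be the $c_0$-sum of the spaces $(V_k,\|\cdot\|_{(p_k)})$. Write $X_{\mathbf 1}$ when all $p_k=1$.

**Proposition 9.** *For every $\mathbf p$, there is a homogeneous, norm-preserving homeomorphism $X_{\mathbf 1}\to X_{\mathbf p}$ that is a BJ isomorphism.*

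*Proof.* On $V_k$ define $T_kf=\|f\|_{(1)}^{1-p_k}\,M_{p_k}\circ f$ and $T_k0=0$. This is a homogeneous homeomorphism with $\|T_kf\|_{(p_k)}=\|f\|_{(1)}$. Its inverse is $f\mapsto\|f\|_{(p_k)}^{1-1/p_k}M_{1/p_k}\circ f$. Since the norm of every coordinate is preserved, $T=(T_k)$ is a homogeneous, norm-preserving homeomorphism between the $c_0$-sums.

Regard $x\in X_{\mathbf p}$ as a function on $\bigsqcup K_k$, and let $W=w_k^{p_k}$ on $K_k$. The function $W\|x(\cdot)\|$ is upper semicontinuous and vanishes at infinity. For $x\ne0$, let $N(x)$ be the set where it attains its maximum $\|x\|$. We claim that $x\not\perp z$ if and only if there is a scalar $\alpha$ such that
$$\text{for each }s\in N(x)\text{ there is }\lambda>0\text{ with }\|x(s)+\lambda\alpha z(s)\|<\|x(s)\|.\tag{12}$$
Necessity is clear. For sufficiency, consider the compact sets
$$\{s:\ W(s)\|x(s)+\lambda\alpha z(s)\|\ge\|x\|\},\qquad\lambda>0.$$
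By convexity they decrease as $\lambda\downarrow0$. By (12) and the definition of $N(x)$, their intersection is empty. So one of them is empty, and then $\|x+\lambda\alpha z\|<\|x\|$.

Condition (12) is unchanged when $x(s)$ and $z(s)$ are multiplied by positive numbers depending on $s$. The map $T$ acts in this way, and $N(Tx)=N(x)$. Hence $T$ is a BJ isomorphism. ∎

**Proof of Theorem B(1).** Let $E$ be the scalar field. Let $K_k$ be the tree of sequences of natural numbers of length at most $k$. Give it the topology generated by the cones $\{t:t\succeq s\}$ and their complements. It is a countable compact space homeomorphic to $[1,\omega^k]$. Take $V_k=C(K_k)$ and $w_k(s)=2^{-|s|}$. The weight is upper semicontinuous, because each set $\{|s|\le j\}$ is closed.

Let $s^-$ denote the parent of $s$, and define
$$Df(\varnothing)=f(\varnothing),\qquad Df(s)=2^{-|s|}\big(f(s)-f(s^-)\big).$$
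Then $\|Df\|_\infty\le2\|f\|_{(1)}$. Conversely,
$$2^{-|s|}f(s)=\sum_{t\preceq s}2^{|t|-|s|}Df(t),$$
so $\|f\|_{(1)}\le2\|Df\|_\infty$.

The indicators of cones span a dense subspace by the Stone–Weierstrass theorem, and $D$ maps them to multiples of the unit vectors. So $D$ is an isomorphism onto $c_0(K_k)$, with constants independent of $k$. Thus $X_{\mathbf 1}$ is isomorphic to $c_0$.

Now take $p_k=\delta/k$, where $2^\delta=1+\varepsilon$. Then $(1+\varepsilon)^{-1}\le w_k^{p_k}\le1$. So $X_{\mathbf p}$ is a $(1+\varepsilon)$-equivalent renorming of $C_0(\bigsqcup K_k)=C_0([1,\omega^\omega))$. This space is not isomorphic to $c_0$, by Bessaga and Pełczyński [3]. Proposition 9 finishes the proof. ∎

**Proof of Theorem B(2).** A space has the $\lambda$-BAP if, on each finite-dimensional subspace, the identity is approximated arbitrarily well by finite-rank operators on the space of norm at most $\lambda$. It has the BAP if this holds for some $\lambda$.

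Let $E$ be a separable space without the BAP (Enflo [5]). Choose finite-dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union. For every $k$, let $K_k=\mathbb N\cup\{\infty\}$, with weight $1/2$ on $\mathbb N$ and $1$ at $\infty$. Let
$$V_k=V=\{f\in C(\mathbb N\cup\{\infty\},E):\ f(n)\in E_n\text{ for all }n\},$$
a space used in [10]. The finite-rank projections $f\mapsto f(\min(\cdot,n))$ are contractive in the supremum norm and converge strongly to the identity. Hence $X_{\mathbf 1}$, which is isomorphic to $c_0(V)$, has the BAP.

Take $p_k=k$, and suppose that $X_{\mathbf p}$ has the $\lambda$-BAP. Choose $k$ with $\lambda2^{-k}\le1/4$. The $1$-complemented subspace $(V,\|\cdot\|_{(k)})$ also has the $\lambda$-BAP, and we work in this norm.

Put $Qf=f(\infty)$. For $e\in E_n$, let $L_ne\in V$ equal $0$ before $n$ and $e$ from $n$ on. Then $Q$ and $L_n$ are contractions, $QL_ne=e$, and
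$$\|L_ne-L_me\|_{(k)}\le2^{-k}\|e\|\qquad(e\in E_m,\ n\ge m).$$
Fix $m$, and choose a finite-rank operator $R$ on $V$ with $\|R\|\le\lambda$ and $\|(R-I)L_m\|\le1/4$. The operators $QRL_n$ have norm at most $\lambda$ and take values in one finite-dimensional space. A subsequence converges pointwise on $\bigcup E_n$. The limit extends to a finite-rank operator $B$ on $E$ with
$$\|B\|\le\lambda,\qquad\|(I-B)|_{E_m}\|\le\tfrac14+\lambda2^{-k}\le\tfrac12.$$
By density, each finite-dimensional $F\subset E$ therefore admits a finite-rank $B_F$ with $\|B_F\|\le\lambda$ and $\|(I-B_F)|_F\|\le2/3$.

We finish with an iteration of Figiel and Johnson [6]. Given $F$, put $S_0=0$ and
$$S_{j+1}=B_{F_j}+(I-B_{F_j})S_j,\qquad F_j=F+S_j(E).$$
Then $I-S_{j+1}=(I-B_{F_j})(I-S_j)$. By induction, $\|S_j\|\le3\lambda$ and $\|(I-S_j)|_F\|\le(2/3)^j$. So $E$ has the BAP, a contradiction.

Thus $X_{\mathbf p}$ fails the BAP, although it is BJ isomorphic to $X_{\mathbf 1}$ by Proposition 9. ∎

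## References

1. Lj. Arambašić, A. Guterman, B. Kuzma, R. Rajić, S. Zhilina, *What does Birkhoff–James orthogonality know about the norm?*, arXiv:2109.09414.
2. Y. Benyamini, *An M-space which is not isomorphic to a C(K) space*, Israel J. Math. 28 (1977).
3. C. Bessaga, A. Pełczyński, *Spaces of continuous functions IV*, Studia Math. 19 (1960).
4. A. Blanco, A. Turnšek, *On maps that preserve orthogonality in normed spaces*, Proc. Roy. Soc. Edinburgh Sect. A 136 (2006).
5. P. Enflo, *A counterexample to the approximation problem in Banach spaces*, Acta Math. 130 (1973).
6. T. Figiel, W. B. Johnson, *The approximation property does not imply the bounded approximation property*, Proc. Amer. Math. Soc. 41 (1973).
7. A. Guterman, B. Kuzma, S. Singla, S. Zhilina, *Birkhoff–James classification of norm's properties*, arXiv:2402.13416.
8. D. Ilišević, A. Turnšek, *Nonlinear Birkhoff–James orthogonality preservers in smooth normed spaces*, J. Math. Anal. Appl. (2022).
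9. R. C. James, *Orthogonality and linear functionals in normed linear spaces*, Trans. Amer. Math. Soc. 61 (1947).
10. W. B. Johnson, T. Oikhberg, *Separable lifting property and extensions of local reflexivity*, Illinois J. Math. 45 (2001).
11. R. V. Kadison, *Isometries of operator algebras*, Ann. of Math. 54 (1951).
12. B. Kuzma, S. Singla, *Birkhoff–James classification of finite-dimensional C\*-algebras*, arXiv:2411.15273.
13. B. Kuzma, S. Stefanović, *Isomorphisms of Birkhoff–James orthogonality on finite-dimensional C\*-algebra*, arXiv:2502.07913.
14. A. L. T. Paterson, A. M. Sinclair, *Characterisation of isometries between C\*-algebras*, J. London Math. Soc. (2) 5 (1972).
15. G. K. Pedersen, *C\*-algebras and their automorphism groups*, Academic Press, 1979.
16. S. Simons, *A convergence theorem with boundary*, Pacific J. Math. 40 (1972).
17. R. Tanaka, *On Birkhoff–James orthogonality preservers between real non-isometric Banach spaces*, arXiv:2108.00655.
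18. R. Tanaka, *Nonlinear equivalence of Banach spaces based on Birkhoff–James orthogonality, II*, J. Math. Anal. Appl. (2022).
19. R. Tanaka, *A Banach space theoretical characterization of abelian C\*-algebras*, Proc. Amer. Math. Soc. Ser. B (2023).
20. R. Tanaka, *Banach space theoretical construction of (primitive) spectra of C\*-algebras and the Naimark problem revisited*, arXiv:2504.05551.
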